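\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{A short proof of the stability theorem \\ for spectral data of instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\oo}{\mathcal{O}} \newcommand{\pp}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}} \newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}} \newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}} \newcommand{\hP}{\hat{\Phi}}
\newcommand{\wit}[1]{-WIT$_{#1}$}
\DeclareMathOperator{\ch}{ch} \DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem} \newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark} \newtheorem*{rem}{{\bf Remark}}
\newtheorem*{dfn}{{\bf Definition}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Jardim and Maciocia which compares the
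$\mu$-stability of a sheaf on an elliptic surface with the Simpson stability of
its relative Fourier-Mukai transform. All parts of the theorem are read off from
one description of the quotients of the transform. The argument allows reducible
fibres and any suitable polarisation. We also correct the suitability constant,
which has to depend on the rank.
\end{abstract}

\section{Introduction} \label{intro}

Since the work of Donaldson \cite{D}, irreducible instantons on a projective
surface have been studied as $\mu$-stable holomorphic bundles, and much effort
has gone into trading such bundles for simpler data. On an elliptic surface $X$
the simpler data are {\em spectral}: a curve in the relative Jacobian $J_X$ and a
sheaf on that curve, as in Friedman-Morgan-Witten \cite{FMW}. One passes from a
bundle $E$ to its spectral data by a {\em relative Fourier-Mukai transform}, which
Bridgeland \cite{B} showed to be invertible. We recall it in Section \ref{fm}.

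It remains to match the notions of stability on the two sides. The main theorem of
Jardim and Maciocia \cite[Theorem 13 and Proposition 12]{JM} says that, for a
suitable polarisation, {\em the transform identifies $\mu$-stable bundles with
torsion sheaves which are stable in Simpson's sense}. It also describes the
transforms of the other $\mu$-semistable sheaves.

We prove this theorem in Section \ref{preserve}. The idea is to look only at
quotients. The transform is right exact and kills sheaves of finite length, so it
turns a map $E\to G$ which is onto outside a finite set into a surjection. Such
maps, with $G$ torsion-free of degree zero, turn out to give exactly the
destabilising quotients of the transform. Those which lower the rank detect the
failure of $\mu$-stability. The others are inclusions $E\subset G\subset E^{**}$,
and they detect the failure of local freeness. The only substantial results we
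quote are the invertibility of the transform, the Bogomolov inequality and the
Hodge index theorem.

The statement printed in \cite{JM} needs two corrections. First, for rank $r$ and
$c_2=k$ it asks for a $k$-suitable polarisation. This is the right constant for
$r=2$, but in general it must be replaced by $rk/2$. Section \ref{product} shows
that the theorem is false with any smaller constant when $r$ and $k$ are even.
Second, its third part characterises properly semistable sheaves by a condition
which the stable sheaves of its second part also satisfy. We state the condition
which separates the two cases. In Section \ref{fibre} we recover the application
made in \cite{JM} to Lagrangian fibrations.

\paragraph{Notation.}
Throughout, $\pi:X\to B$ is a smooth, projective, relatively minimal complex
elliptic surface with a section $\sigma$ and fibre class $f$. Sheaves are
coherent. A sheaf is {\em vertical} if it is supported on finitely many fibres,
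and $F_\eta$ is the restriction of $F$ to the generic fibre. Chern characters are
written $(\rk,c_1,\ch_2)$ and taken up to numerical equivalence. As in \cite{JM},
we fix integers $r,k>1$.

A polarisation is an ample $\mathbb{Q}$-divisor $\ell$, scaled so that
$\ell\cdot f=1$, and $\deg F=c_1(F)\cdot\ell$. A torsion sheaf has $\deg\geq0$,
with equality only if it has finite length. A torsion-free sheaf $E$ of degree
zero is {\em $\mu$-semistable} if $\deg A\leq0$ for all $A\subset E$, and
{\em $\mu$-stable} if moreover $\deg A<0$ whenever $0<\rk A<\rk E$.


\section{The Relative Fourier-Mukai Transform} \label{fm}

We identify $J_X$ with $X$, so that a point $y$ of a smooth fibre represents the
line bundle $\oo(\sigma-y)$ on that fibre. The section and fibre class of $J_X$
are written $\hat\sigma$ and $\hat f$. Let $p$ and $q$ be the projections of
$X\times_BJ_X$ and let $I_\Delta$ be the ideal of the diagonal. The Poincar\'e
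sheaf and the transform are
$$ \pp=I_\Delta\otimes p^*\oo(\sigma)\otimes q^*\Lambda, \qquad
   \Phi(F)=Rq_*(p^*F\otimes\pp), $$
where $\Lambda=\oo(\sigma)\otimes\pi^*\lambda$. The line bundle $\lambda$ on $B$
is a normalisation, and we take it of degree $g(B)-1-2\sigma^2$. By flat base
change, the sequence defining $I_\Delta$ gives an exact triangle
\begin{equation} \label{triangle}
\Phi(F)\longrightarrow \pi^*R\pi_*(F(\sigma))\otimes\Lambda
\longrightarrow F(\sigma)\otimes\Lambda .
\end{equation}

We quote the following result of Bridgeland \cite[Theorem 1.2, Lemma 5.1 and
Section 6.1]{B}. For the explicit kernel $I_\Delta$ in the presence of reducible
fibres, see \cite[Section 2]{HLS}.

\begin{thm} \label{equiv}
The functor $\Phi:D^b(X)\to D^b(J_X)$ is an equivalence. Its inverse is $\hP[1]$,
where $\hP$ is a relative transform whose kernel restricts to the dual
Poincar\'e bundle over the smooth fibres. Both $\Phi$ and $\hP$ take sheaves to
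complexes with cohomology in degrees $0$ and $1$ only.
\end{thm}

Write $\Phi^i$ and $\hP^i$ for the cohomology sheaves. A sheaf $F$ is
$\Phi$\wit{i} if $\Phi^j(F)=0$ for $j\neq i$, and similarly for $\hP$. By Theorem
\ref{equiv}, $\Phi^0$ and $\hP^0$ are left exact, while $\Phi^1$ and $\hP^1$ are
right exact. So WIT$_1$ passes to subsheaves and WIT$_0$ passes to quotients.
Moreover, $\Phi^1$ and $\hP^0$ are inverse equivalences between $\Phi$\wit1
sheaves and $\hP$\wit0 sheaves. By the {\em transform} of $E$ we mean
$\Phi(E)[1]$.

\begin{lem} \label{numbers}
For all $F\in D^b(X)$ we have $\chi(\Phi(F)[1])=c_1(F)\cdot\sigma$. If
$\ch(F)=(r,0,-k)$, then $\Phi(F)[1]$ has rank $0$, $c_1=r\hat\sigma+k\hat f$ and
$\chi=0$.
\end{lem}

\begin{proof}
Put $K=R\pi_*(F(\sigma))$ and recall that $R\pi_*\oo(\sigma)=\oo_B$. The projection
formula gives $\chi(\pi^*K\otimes\Lambda)=\chi(K\otimes\lambda)=\chi(F\otimes\Lambda)$.
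By (\ref{triangle}) and Riemann-Roch on the curve $\sigma$,
\begin{align*}
\chi(\Phi(F)[1]) &= \chi(F(\sigma)\otimes\Lambda)-\chi(F\otimes\Lambda) \\
 &= c_1(F)\cdot\sigma+(2\sigma^2+\deg\lambda+1-g(B))\rk F = c_1(F)\cdot\sigma .
\end{align*}
If $\ch(F)=r\ch(\oo_X)-k\ch(\oo_x)$, then $K$ has rank $r$ and degree $-k$, and
the rest follows from (\ref{triangle}).
\end{proof}

Our choice of $\lambda$ is thus the normalisation $\chi=0$ used in the proofs of
\cite{JM}. When $K_X$ is trivial it is the same as $\ch_2=0$.

Call a sheaf $G$ on $X$ {\em balanced} if $G_\eta$ is a semistable vector bundle
of degree zero, possibly of rank zero.

\begin{lem} \label{basic}
\begin{enumerate}
\item A torsion-free balanced sheaf $G$ is $\Phi$\wit1, and $\Phi^1(G)$ is torsion.
\item If $M$ is a torsion sheaf on $J_X$, then $\hP^1(M)$ is vertical and
$\hP^0(M)$ is balanced of rank $c_1(M)\cdot\hat f$.
\item A sheaf $T$ of finite length is $\Phi$\wit0. Hence a $\Phi$\wit1 sheaf has
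no non-zero subsheaf of finite length.
\end{enumerate}
\end{lem}

\begin{proof}
For the first two parts we pass to the geometric generic fibre, which does not
affect semistability. There only finitely many line bundles of degree zero map
non-trivially to $G$, so $G\otimes\pp_y$ has no cohomology for almost all $y$.
Hence $\Phi^0(G)$ and $\Phi^1(G)$ are torsion. But (\ref{triangle}) embeds
$\Phi^0(G)$ in the locally free sheaf $\pi^*\pi_*(G(\sigma))\otimes\Lambda$, so it
vanishes. On the same fibre, $M$ is an iterated extension of $c_1(M)\cdot\hat f$
skyscraper sheaves, and $\hP$ takes each of them to a line bundle of degree zero.
The third part holds because the support of $p^*T$ is finite over $J_X$.
\end{proof}


\section{Preservation of Stability} \label{preserve}

For a torsion sheaf $M$ on $J_X$, put
$$ \chi_\ell(M)=\deg\hP^0(M)-\deg\hP^1(M). $$
This is additive in exact sequences, and Lemma \ref{numbers} applied to $\hP(M)$
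gives
$$ \chi_\ell(M)=\chi(M)+c_1(\hP(M))\cdot(\ell-\sigma). $$
The last term vanishes when $M$ is a point, since then $c_1(\hP(M))=f$. It is
therefore a linear function of $c_1(M)$, so that $\chi_\ell$ is a twisted Euler
characteristic of the kind used by Yoshioka \cite{Y2}. By Lemma \ref{basic}(2) we
have $c_1(\hP(M))\cdot f=0$. Hence {\em $\chi_\ell=\chi$ whenever $\ell$ is a
combination of $\sigma$ and $f$}.

\begin{dfn}
A torsion sheaf $L$ with $\chi_\ell(L)=0$ is {\em $\chi_\ell$-semistable} if
$\chi_\ell(N)\geq0$ for every quotient $N$ of $L$. A subsheaf
$0\neq M\subsetneq L$ with $\chi_\ell(M)=0$ is then called {\em destabilising},
and $L$ is {\em $\chi_\ell$-stable} if there is none.
\end{dfn}

A $\chi_\ell$-semistable sheaf is pure of dimension one, because $\chi_\ell$ is
positive on points. Its support, counted with multiplicities, is a divisor of class
$c_1(L)$. We call a divisor {\em reducible} if it is the sum of two non-zero
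effective divisors. For any polarisation $\hat\ell$ of $J_X$, the reduced Hilbert
polynomial of a one-dimensional sheaf $M$ is $n+\chi(M)/(c_1(M)\cdot\hat\ell)$. So
with $\chi$ in place of $\chi_\ell$, the definition is exactly Simpson's
\cite{S}, which is called $p$-(semi)stability in \cite{JM}.

The proof rests on the following description of quotients.

\begin{lem} \label{key}
Let $E$ be a sheaf on $X$ whose transform is a torsion sheaf $L$.
\begin{enumerate}
\item If $G$ is torsion-free and balanced and $u:E\to G$ has cokernel of finite
length, then $L\to N=\Phi^1(G)$ is onto.
\item Every quotient $N$ of $L$ is $\hP$\wit0, and the induced map
$u:E\to G=\hP^0(N)$ has torsion cokernel.
\end{enumerate}
In both cases $G$ is $\Phi$\wit1 and $\chi_\ell(N)=\deg G$.
\end{lem}

\begin{proof}
In (1), $G$ is $\Phi$\wit1 and $\Phi^1(\coker u)=0$ by Lemma \ref{basic}, and
$\Phi^1$ is right exact. In (2), $N$ inherits WIT$_0$ from $L$, and
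$\coker u=\hP^1(\ker(L\to N))$ is vertical by Lemma \ref{basic}(2). In both cases
$\hP(N)=G$.
\end{proof}

\subsection{Suitable polarisations}

\begin{dfn}
Let $\Xi(c)$ be the set of divisors $D$ on $X$ with $-c\leq D^2<0$. A polarisation
$\ell$ is {\em $c$-suitable} if $(D\cdot\ell)(D\cdot f)>0$ for all $D\in\Xi(c)$
with $D\cdot f\neq0$. It is {\em strictly $c$-suitable} if this inequality holds
for all $D\in\Xi(c)$.
\end{dfn}

The definition in \cite{JM}, which is written in terms of $\xi=2D$, is the strict
one if read literally. We treat both, since strictly suitable polarisations need
not exist. Suitable ones always do. Indeed, let $h$ be a polarisation and let
$D\in\Xi(c)$ have $a=D\cdot f\neq0$. The Hodge index theorem gives
$(D-ah)^2\leq0$, so $2a\,D\cdot h>-c$. Hence $h+nf$ is $c$-suitable for
$n\geq c/2$.

The next lemma is a form of the usual wall estimate; compare \cite{FMW} and
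\cite[Sections 4.C and 5.3]{HL}. The main case is $h=f$, where condition (a) says
that $E$ is balanced.

\begin{lem} \label{wall}
Let $h$ be $f$ or a polarisation, and assume that $(D\cdot\ell)(D\cdot h)>0$ for
all $D\in\Xi(rk/2)$ with $D\cdot h\neq0$. A torsion-free sheaf $E$ with
$\ch(E)=(r,0,-k)$ is $\mu$-semistable with respect to $\ell$ if and only if
\begin{itemize}
\item[(a)] $c_1(A)\cdot h\leq0$ for all $A\subset E$, and
\item[(b)] $\deg A\leq0$ for all $A\subset E$ with $c_1(A)\cdot h=0$.
\end{itemize}
In that case every $A\subset E$ of degree zero has $c_1(A)\cdot h=0$.
\end{lem}

\begin{proof}
Condition (b) is necessary, so assume it. For $0\leq t\leq1$ put
$\ell_t=(1-t)\ell+th$ and
$$ m(t)=\max\{\,c_1(A)\cdot\ell_t \mid A\subset E,\ c_1(A)\cdot h\neq0\,\}. $$
The degrees of subsheaves of $E$ against a nef class are bounded above, as one
sees by embedding $E$ in a sum of line bundles and taking determinants. The pairs
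$(\deg A,\,c_1(A)\cdot h)$ occurring here also have bounded denominators, so
finitely many of them dominate all the others. Thus $m$ is well defined and
continuous, and clearly $m(1)\neq0$.

Suppose that $m(t)=0$ for some $t<1$. Let $A$ attain the maximum and put
$D=c_1(A)$. Then $t$ is rational and, by (b), $E$ is semistable for the ample class
$\ell_t$. Saturating $A$ therefore does not change $D$. So we may assume that $A$
and $E/A$ are torsion-free and $\ell_t$-semistable, of ranks $s$ and $r-s$, both
positive since $D\neq0$. The Hodge index theorem gives $D^2<0$. The Bogomolov
inequality $\ch_2\leq c_1^2/(2\rk)$ for semistable sheaves
\cite[Theorem 3.4.1]{HL} gives
$$ -k=\ch_2(A)+\ch_2(E/A)\leq\frac{D^2}{2s}+\frac{D^2}{2(r-s)}\leq\frac{2D^2}{r}. $$
Hence $D\in\Xi(rk/2)$ and $(D\cdot\ell)(D\cdot h)>0$, contradicting
$D\cdot\ell_t=0$.

So $m(0)$ and $m(1)$ are non-zero and have the same sign. Now semistability means
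$m(0)\leq0$, condition (a) means $m(1)\leq0$, and the last assertion follows from
$m(0)<0$.
\end{proof}

\subsection{Comparison of stability}

For the rest of this Section, $\ell$ is $(rk/2)$-suitable.

\begin{dfn}
A {\em near-quotient} of $E$ is a map $u:E\to G$, taken up to isomorphisms of $G$,
such that $G$ is torsion-free of degree zero and $\coker u$ has finite length.
\end{dfn}

\begin{prop} \label{main}
A torsion-free sheaf $E$ with $\ch(E)=(r,0,-k)$ is $\mu$-semistable if and only if
its transform is a $\chi_\ell$-semistable torsion sheaf $L$. In that case $\Phi^1$
is a bijection from the near-quotients of $E$ to the quotients $N$ of $L$ with
$\chi_\ell(N)=0$.
\end{prop}

\begin{proof}
We use Lemma \ref{wall} with $h=f$. Suppose first that the transform is a
$\chi_\ell$-semistable torsion sheaf. Then $E$ is balanced by Lemma
\ref{basic}(2), which is condition (a). If $A\subset E$ has $c_1(A)\cdot f=0$, then
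$G=(E/A)/\mathrm{torsion}$ is balanced as well. Lemma \ref{key}(1) gives
$\deg G\geq0$, so $\deg A\leq-\deg G\leq0$. This is condition (b), and $E$ is
$\mu$-semistable.

Now let $E$ be $\mu$-semistable. It is balanced by Lemma \ref{wall}, so its
transform is a torsion sheaf $L$. Any map $u:E\to G$ with torsion cokernel
satisfies
\begin{equation} \label{ineq}
\deg G=\deg\coker u-\deg\ker u\geq0 .
\end{equation}
By Lemma \ref{key}(2), this shows that $L$ is $\chi_\ell$-semistable.

Let $N$ be a quotient with $\chi_\ell(N)=0$ and let $u:E\to G$ be the induced map.
Equality in (\ref{ineq}) forces $\coker u$ to have finite length. Let $T$ be the
torsion subsheaf of $G$. Applying (\ref{ineq}) to $E\to G/T$ gives $\deg T\leq0$,
so $T$ has finite length and vanishes by Lemma \ref{basic}(3). Thus $u$ is a
near-quotient. Conversely, the kernel of a near-quotient $E\to G$ has degree zero,
and so fibre degree zero by Lemma \ref{wall}. Hence $G$ is balanced and Lemma
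\ref{key}(1) applies. The two constructions are inverse to each other because
$\Phi^1$ and $\hP^0$ are.
\end{proof}

Next we check that every stable torsion sheaf with the right invariants is a
transform. The use of a map to $\Phi(\oo_x)$ below comes from \cite[Lemma 6.5]{B}.

\begin{prop} \label{onto}
A $\chi_\ell$-stable torsion sheaf $L$ with $c_1(L)=r\hat\sigma+k\hat f$ and
$\chi(L)=0$ is the transform of a torsion-free sheaf $E$ with $\ch(E)=(r,0,-k)$.
\end{prop}

\begin{proof}
An equivalence acts bijectively on Chern characters, so $\ch(\hP(L))=(r,0,-k)$ by
Lemma \ref{numbers}. If $\hP^1(L)\neq0$, there is a non-zero map
$\hP(L)[1]\to\oo_x$ for some $x$, and hence a non-zero map $L\to\Phi(\oo_x)$. Its
image $N$ is vertical, so $N\neq L$ and $\chi_\ell(N)>0$. But $N$ lies in the
$\hP$\wit1 sheaf $\Phi(\oo_x)$, so $\chi_\ell(N)=-\deg\hP^1(N)\leq0$, a
contradiction.

Hence $E=\hP(L)$ is a sheaf, and it is balanced. Let $T$ be its torsion subsheaf.
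Lemma \ref{key}(1) gives $\deg(E/T)\geq0$, so $T$ has finite length and vanishes
by Lemma \ref{basic}(3).
\end{proof}

The theorem can now be read off.

\begin{thm} \label{summary}
Let $\ell$ be an $(rk/2)$-suitable polarisation and let $E$ be a torsion-free
sheaf on $X$ with $\ch(E)=(r,0,-k)$. Then $E$ is $\mu$-semistable if and only if
its transform is a $\chi_\ell$-semistable torsion sheaf $L$. In that case $L$ is
supported on a divisor $S$ of class $r\hat\sigma+k\hat f$, and:
\begin{enumerate}
\item $E$ is $\mu$-stable and locally free if and only if $L$ is
$\chi_\ell$-stable;
\item $E$ is $\mu$-stable and not locally free if and only if $L$ has
destabilising subsheaves and all of them are vertical;
\item $E$ is not $\mu$-stable if and only if $L$ has a destabilising subsheaf
which is not vertical.
\end{enumerate}
In cases 2 and 3 the divisor $S$ is reducible. The transform is a bijection, on
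isomorphism classes, from the bundles of case 1 to the $\chi_\ell$-stable torsion
sheaves with $c_1=r\hat\sigma+k\hat f$ and $\chi=0$.

If $\ell$ is a combination of $\sigma$ and $f$, or is strictly $(rk/2)$-suitable,
then all of this holds with $\chi$ in place of $\chi_\ell$, that is, for Simpson
stability with respect to any polarisation of $J_X$.
\end{thm}

\begin{proof}
The opening assertions are Proposition \ref{main} and Lemma \ref{numbers}. By that
Proposition, the destabilising subsheaves $M\subset L$ correspond to the
near-quotients $u:E\to G$ which are neither zero nor isomorphisms. By Lemma
\ref{basic}(2) we have $\rk G=r-c_1(M)\cdot\hat f$, so $M$ is vertical exactly
when $\rk G=r$.

A near-quotient with $0<\rk G<r$ exists if and only if $E$ is not $\mu$-stable: in
one direction take $\ker u$, and in the other divide by a saturated subsheaf of
degree zero. The near-quotients of rank $r$ are the inclusions
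$E\subset G\subset E^{**}$, and one with $G\neq E$ exists if and only if $E$ is not
locally free. This proves 1, 2 and 3. If $M$ is destabilising, then neither $M$ nor
$L/M$ has finite length, so $S$ is reducible. The bijection follows from 1 and
Proposition \ref{onto}.

If $\ell$ is a combination of $\sigma$ and $f$, then $\chi_\ell=\chi$. Finally, let
$\ell$ be strictly suitable, so that no element of $\Xi(rk/2)$ is orthogonal to
$f$. Components of reducible fibres have square $-2$, so all fibres are
irreducible. Thus $h=\sigma+nf$ is ample and $(rk/2)$-suitable for large $n$, and
$(D\cdot\ell)(D\cdot h)>0$ for all $D\in\Xi(rk/2)$. Apply Lemma \ref{wall} to the
pairs $(\ell,h)$ and $(h,\ell)$. It shows that $\ell$ and $h$ define the same
$\mu$-semistable and the same $\mu$-stable sheaves with Chern character
$(r,0,-k)$. So we may replace $\ell$ by $h$.
\end{proof}

\begin{rem}
The proof in \cite{JM} treats purity, torsion-freeness, semistability and the
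fibre components of $S$ in separate steps. It uses the stability of the sheaves
$\Phi(\oo_x)$ and chooses (semi)stable destabilising objects on both surfaces. The
sequence $E\to E^{**}\to\oo_Z$ already appears there. Here $E\to E^{**}$ and
$E\to E/A$ are handled as maps of the same kind, and inequality (\ref{ineq}) does
the work for both. We need no Harder-Narasimhan or Jordan-H\"older filtration on
either surface, and no information about $S$ or about $E$ on special fibres.
\end{rem}

\begin{rem}
For surfaces with integral fibres, closely related theorems are due to Hern\'andez
Ruip\'erez and Mu\~noz Porras \cite{HM}, for fibrewise semistable sheaves, and to
Yoshioka \cite[Theorem 3.15]{Y1}, for Gieseker stability; see also
\cite[Appendix A]{LZ}. Twisted and more general versions are in \cite{Y2,Y3,Y4},
and an approach through limits of Bridgeland stability conditions is in
\cite{LLM}. Near-quotients are an elementary substitute for quotients in a tilted
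heart. They were suggested by Huybrechts' description \cite{H} of the minimal
objects of such a heart as points and shifted $\mu$-stable bundles, which also
underlies \cite{T} and \cite[Sections 3 and 4]{NTT}.
\end{rem}


\section{Examples on flat 4-tori} \label{product}

Two examples account for the differences between Theorem \ref{summary} and the
statement in \cite{JM} as regards the polarisation. In both, $X=V\times W$ is a
product of elliptic curves fibred over $V$, so that $\sigma^2=0$.

\paragraph{The constant $rk/2$ cannot be lowered.}
Let $V$ and $W$ be non-isogenous, so that $\sigma$ and $f$ generate the
N\'eron-Severi group. Let $r=2s$, $k=2j$ and $n=sj=rk/4$, and put $h_t=\sigma+tf$.
If $c<rk/2$, every element of $\Xi(c)$ has class $\pm(a\sigma-bf)$ with $a\geq1$
and $1\leq b\leq n-1$. So $h_t$ is strictly $c$-suitable for all rational $t>n-1$.

Let $U$ be the pull-back to $X$ of a stable bundle of rank $s$ and degree $1$ on
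$W$. A subsheaf of $U$ of smaller rank has degree at most zero on the general fibre
of either projection, so $U$ is $\mu$-stable for every $h_t$. Put $A=U(-jf)$, so
that $\ch(A)=(s,\sigma-nf,-j)$. Since $\chi(A\otimes A)=-4n<0$, there is a
non-split extension
$$ 0\longrightarrow A\longrightarrow E\longrightarrow A^*\longrightarrow0,
   \qquad \ch(E)=(r,0,-k). $$
For $h_n$, both $A$ and $A^*$ are stable of degree zero. Let $F\neq A$ be a
saturated subsheaf of $E$ with $0<\rk F<r$. Then $c_1(F)\cdot h_n\leq-1$, since
otherwise the locally free sheaf $F$ would map isomorphically to $A^*$ and split
the extension. Also $c_1(F)\cdot\sigma$ is bounded above, and
$c_1(A)\cdot h_t=t-n$. Hence $E$ is $\mu$-stable for $h_t$ when $t$ is slightly
less than $n$.

However, $c_1(A)\cdot f=1$, so $E$ is not balanced. By Lemma \ref{basic}(2) its
transform is not a torsion sheaf. For $r\geq4$ we may take $c=k$, so $k$-suitability
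is not enough.

\paragraph{The twist is needed for general suitable polarisations.}
Let $V=W$, let $\Gamma$ be the diagonal and put $D=\Gamma-\sigma-f$. Then
$D\cdot\sigma=D\cdot f=0$ and $D^2=D\cdot\Gamma=-2$. The bundle
$\oo(D)\oplus\oo(-D)$ has Chern character $(2,0,-2)$ and is $\mu$-semistable for
every $\sigma+nf$. By Theorem \ref{summary} its transform is Simpson semistable.
Yet the bundle is not $\mu$-semistable for $\Gamma+nf$, which is a $2$-suitable
polarisation for large $n$.


\section{The Lagrangian Fibration} \label{fibre}

Let $X$ now be an elliptic K3 surface with a section, or a product of elliptic
curves. Let $\cM$ be the moduli space of the bundles in Theorem \ref{summary}(1),
and assume that it is not empty. By Mukai \cite{M}, $\cM$ is smooth with tangent
spaces $\Ext^1(E,E)$, and the Yoneda product into $\Ext^2(E,E)\cong\mathbb{C}$ is a
symplectic form. Let $\cB$ be the space of effective divisors of class
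$\beta=r\hat\sigma+k\hat f$ on $J_X$. It is a projective space in the K3 case, and
a projective bundle over an abelian surface in the product case. The transform
preserves flat families of WIT$_1$ sheaves \cite[Section 2.4]{B}, so $E\mapsto S$
is a morphism $\Pi:\cM\to\cB$.

The following application is made in \cite[Theorem 16]{JM}; compare also
\cite{Be}. The method of proof is standard, and we do not discuss the image of
$\Pi$.

\begin{thm}
Every irreducible component of a fibre of $\Pi$, with its reduced structure, is
Lagrangian.
\end{thm}

\begin{proof}
The equivalence $\Phi$ identifies the Yoneda algebras of $E$ and $L$, so
$\dim\cM=2-\chi(L,L)=\beta^2+2$. On a product, $\beta$ is ample. On a K3 surface,
stability gives $2r-k=\chi(E)\leq0$, so $\beta$ is nef and big. In both cases
Riemann-Roch and vanishing give $\dim\cB=\beta^2/2+1$. So each component of
$\Pi^{-1}(S)$ has at least half the dimension of $\cM$, and it is enough to prove
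that it is isotropic at a general point.

Let $Z$ be a smooth affine variety, \'etale over the component, on which the
transforms form a flat family $\cL$. For a $Z$-flat sheaf $\cF$ on $Z\times J_X$
with Kodaira-Spencer map $\kappa$, consider the 2-form
$\tau_\cF(v,w)=\tr(\kappa(v)\circ\kappa(w))$. It is a K\"unneth component of the
trace of the square of the Atiyah class, so it depends additively on the class of
$\cF$ in the Grothendieck group \cite[Sections 10.1 and 10.3]{HL}.

Let $C$ be the normalisation of $S_{\rm red}$ and let $\nu:Z\times C\to Z\times J_X$
be the natural map. The sheaf $\cL$ is filtered by sheaves $\cF$ on
$Z\times S_{\rm red}$. The kernel and cokernel of $\cF\to\nu_*\nu^*\cF$ are in turn
filtered by sheaves on slices $Z\times\{y\}$, with $y\in S$. So the class of $\cL$
is an integral combination of classes of the form $\nu_*\cG$, and after shrinking
$Z$ each $\cG$ is flat. For $\nu_*\cG$, the product $\kappa(v)\circ\kappa(w)$ comes
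from $\Ext^2_C(\cG_z,\cG_z)=0$. Hence $\tau_\cL=0$. Since the trace is injective on
$\Ext^2(L,L)$, the component is isotropic.
\end{proof}


\end{document}
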